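# Asymptotically exact phase boundaries for two-species bosons in an optical lattice: multiple order, superexchange and an infrared bound for the composite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the quantum XY model of two-species bosons with a mass difference, in $d\ge2$ dimensions. We prove that three of its phase boundaries converge, in strong-coupling limits, to explicit surfaces fixed by the critical coupling of the one-species rotor model. In particular, the counterflow superfluid appears exactly where the superexchange Hamiltonian orders, even if there is no explicit exchange term. The results hold arbitrarily close to the one-species transition and for any fixed mass ratio. The main tool is an infrared bound for a composite field that has no direct coupling in the Hamiltonian.

**Keywords:** bosonic t-J model, optical lattice, quantum XY model, counterflow superfluid, reflection positivity

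## 1. Introduction

Two species of bosons in an optical lattice can order in several ways. Either species can condense, or both can. The relative phase can also order while neither species condenses. This counterflow superfluid was predicted from second-order perturbation theory [1,2] and has been observed [3].

Kuno, Suzuki and Ichinose (KSI) [4] studied these orders in a quantum XY (qXY) model derived from the bosonic t-J model. For hopping ratio two, their simulations found four phases: a paramagnet (PM), the counterflow or ferromagnetic phase (FM), a single superfluid ($a$-SF) and a double superfluid (2SF). They reproduced the diagram qualitatively with an effective potential. Kuklov, Prokof'ev and Svistunov simulated a related current model and argued that the transitions reduce to one-species transitions [5,6]. A quantum Gutzwiller theory was developed in Ref. [7].

These determinations are numerical or approximate. Perturbation theory does not by itself locate a quantum critical point, because the neglected terms have to be controlled at a diverging correlation length. Rigorous effective-Hamiltonian methods [8] treat perturbations of classical ordered states. The standard infrared bound [9,10] proves order only at sufficiently strong coupling, and only for a field that appears in the hopping term.

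In this paper we obtain three results.

1. We prove a finite-size criterion for each of the three orders, including the composite order when there is no exchange term.
2. We show that superexchange gives the PM–FM boundary with the exact constant in the limit of strong total-density repulsion.
3. We determine the exact asymptotes of the FM–2SF and $a$-SF–2SF boundaries. These apply also to the charging energies used by KSI.

The limiting formulas are those suggested by Refs. [1,6]. What is new is the proof that they are exact, with no loss of constants. Using an infrared bound to make long-range order stable under limits is an idea from Ref. [11]. An infrared bound for Villain-type weights was recently obtained by Han [12], and near-critical comparisons for diluted XY models by Pei [13].

Section 2 gives the model and the results. Section 3 proves the finite-size criterion. Section 4 derives the effective action and the PM–FM boundary. Section 5 treats the double superfluid, and Section 6 concludes.

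## 2. Phase diagram of the qXY model with mass difference

### 2.1 Model and correlation functions

Each site of $\mathbb Z^d$, $d\ge2$, carries phases $\phi_a,\phi_b$ and conjugate integer charges $n_a,n_b$. Put $\phi_s=\phi_a-\phi_b$, and let $\nabla_e$ be the difference across the bond $e$. The Hamiltonian is

$$
H=\sum_iQ(n_i)-\sum_e\big[t_a\cos\nabla_e\phi_a+t_b\cos\nabla_e\phi_b+J\cos\nabla_e\phi_s\big],
$$

$$
Q(n)=V_1n_a^2+V_2n_b^2+V_3(n_a+n_b)^2, \tag{2.1}
$$

with $V_\sigma>0$ and $t_a,t_b,J\ge0$. We write $u=V_1+V_2$ and $t_s=J$. The labels $a,b,s$ also denote the charge vectors $(1,0),(0,1),(1,-1)$.

In the path integral, $\phi_a=\omega_1-\omega_3$ and $\phi_b=\omega_2-\omega_3$. The slave phases $\omega_\sigma$ are independent Brownian motions on the circle with generators $V_\sigma\partial^2$, reweighted by the hopping terms. This measure is the $\Delta\tau\to0$ limit of a lattice model with temporal couplings $c_\sigma=1/(2V_\sigma\Delta\tau)$. For $V_1=V_2=V_3$, that lattice model is the KSI action in the temporal gauge.

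For $q=a,b,s$ define

$$
G_q(x,\tau)=\langle\cos(\phi_{q,x}(\tau)-\phi_{q,0}(0))\rangle
$$

as the increasing limit over boxes $\Lambda\times[-T,T]$ with free boundaries. Let $\bar G_q(L)$ be the average of $G_q(x-y,0)$ over $x,y$ in a cube $B_L$ of side $L$. By Bochner's theorem, $M_q=\lim_L\bar G_q(L)$ exists and $\bar G_q(L)\ge M_q$.

We call $q$ *ordered* if $M_q>0$. We call it *gapped* if $G_q$ decays exponentially in $|x|+|\tau|$.

The reference system is the one-species rotor model

$$
H_{\rm rot}(g)=\sum_in_i^2-g\sum_e\cos\nabla_e\phi ,
$$

with order parameter $M_{\rm rot}(g)$. It has two thresholds,

$$
g_-=\sup\{g:\text{gapped}\},\qquad g_+=\inf\{g:\text{ordered}\},
$$

and $0<g_-\le g_+<\infty$ (see the end of Sec. 4). They are expected to coincide, and we then write $g_c$. We neither prove nor use this equality.

### 2.2 Phase boundaries

**Theorem 1.** Fix $\Gamma<\infty$ and $g>0$. Suppose $t_a^2+t_b^2\le\Gamma uV_3$, and put

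$$
J_{\rm eff}=J+\frac{t_at_b}{2V_3}.
$$

If $V_3/u$ exceeds a constant depending only on $\Gamma,g,d$, the following hold.

(i) If $g>g_+$ and $J_{\rm eff}\ge gu$, then $s$ is ordered.

(ii) If $g<g_-$ and $J_{\rm eff}\le gu$, then $s$ is gapped.

**Theorem 2.** Put $V_*=V_3+V_1V_2/u$.

(i) For all parameters, $G_a$ and $G_b$ are bounded by the correlation of $V_*H_{\rm rot}((t_a+t_b)/V_*)$. Hence $a$ and $b$ are gapped if $t_a+t_b<g_-V_*$, and are not ordered if $t_a+t_b<g_+V_*$.

(ii) If $t_a,t_b>0$ and $t_a+t_b>g_+V_*$, then $a$ and $b$ are ordered for all sufficiently large $J$.

(iii) If $t_a,t_b>0$ and $t_a+t_b>g_+V_3$, then $a$ and $b$ are ordered for all sufficiently small $u$ and every $J\ge0$.

The model is covariant under permutations of the slave phases, so Theorem 2 also holds with $t_a$ in the role of $J$. The limiting boundaries are therefore as follows, with $g_c$ standing for $g_-$ on the gapped side and $g_+$ on the ordered side.

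| Transition | Limit | Boundary |
|---|---|---|
| PM–FM | $V_3/u\to\infty$ | $J+\dfrac{t_at_b}{2V_3}=g_c(V_1+V_2)$ |
| FM–2SF | $J\to\infty$ or $u\to0$ | $t_a+t_b=g_c\Big(V_3+\dfrac{V_1V_2}{V_1+V_2}\Big)$ |
| $a$-SF–2SF | $t_a\to\infty$ | $t_b+J=g_c\Big(V_2+\dfrac{V_1V_3}{V_1+V_3}\Big)$ |

### 2.3 Correlation inequalities

Consider finitely many angles with weight $\exp\sum_\ell K_\ell\cos(\ell\cdot\omega)$, where the $\ell$ are integer vectors and $0\le K_\ell\le\infty$. An infinite coupling is called a *lock*. We use the following facts. They pass to continuous time by taking $\Delta\tau\to0$ in a finite box.

**(I1)** Each $\langle\cos m\cdot\omega\rangle$ is nonnegative and nondecreasing in every $K_\ell$ [14].

**(I2)** If arbitrary phase shifts are inserted in the cosines, then $|\langle e^{im\cdot\omega}\rangle|$ is at most its unshifted value [15].

**(I3)** If $Q'-Q$ is positive semidefinite, the correlations for $Q'$ are at most those for $Q$. Indeed, $Q'-Q$ is a limit of sums $\sum_jv_j(\ell_j\cdot n)^2$ with $v_j\ge0$ and integer $\ell_j$. Each term is an extra slave phase entering as $\phi\to\phi+\ell_j\omega_j$. Locking these phases to zero returns $Q$, so (I1) applies.

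**(I4)** Let a pair-interacting XY ferromagnet be split into two edge-disjoint subgraphs, containing $o$ and $o'$ respectively, with common vertex set $B$. Then

$$
G(o,o')\le\sum_{y\in B}G_1(o,y)\,G(y,o'),
$$

where $G_1$ is computed in the first subgraph alone [16]. A dangling edge of coupling $K$ multiplies a correlation by $I_1(K)/I_0(K)\le\min(1,K/2)$.

## 3. Finite-size criterion for multiple order

Let $\bar G_q^\lambda(L)$ be the block average in the model whose three hoppings are multiplied by $\lambda$. It may be evaluated in any box containing $B_L$.

**Proposition 3.** Let $0<\lambda<1$, $\Gamma\ge1$ and $Q(q)\le\Gamma$. Assume one of the following:

(A) $t_q\ge1/\Gamma$;

(B) $q=s$, $V_3\ge1$, $t_at_b\ge V_3/\Gamma$ and $t_a^2+t_b^2\le\Gamma V_3$.

Then there is a constant $C=C(\lambda,\Gamma,d)$ such that, for every $L$,

$$
M_q\ge\bar G^\lambda_q(L)-CL^{1-d}. \tag{3.1}
$$

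The point is that $C$ does not depend on $V_3$ or $J$. The proof also allows $V_2=0$.

### 3.1 A bound for a general link weight

Let $w>0$ be an even function on the circle with positive Fourier coefficients, and set

$$
C_w=\sum_{n\in\mathbb Z}\frac{\hat w(n)^2}{\hat w(n+1)\,\hat w(0)} .
$$

**Lemma 4.** Consider the probability measure proportional to

$$
A(d\phi)\,A(d\phi')\,K_0(\phi,\phi')\prod_{x\in P}w(\Phi_x-\Phi'_x).
$$

Here $A$ is a positive measure, $K_0$ is a nonnegative positive-semidefinite kernel, and the $\Phi_x$ are finitely many angles determined by $\phi$. For real $f_x$ let $F=\sum_xf_x\cos\Phi_x$, and let $F'$ be the same function of $\phi'$. Then

$$
\langle(F-F')^2\rangle\le C_w\sum_xf_x^2 .
$$

*Proof.* Write $K_0(\phi,\phi')=\langle v(\phi),v(\phi')\rangle$ in a Hilbert space. For $n\in\mathbb Z^P$ put

$$
\Psi(n)=\int e^{in\cdot\Phi}v(\phi)\,A(d\phi),\qquad
\|\Psi\|^2=\sum_n\prod_x\hat w(n_x)\,\|\Psi(n)\|^2 .
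$$

Then $\|\Psi\|^2$ is the partition function $Z$. Multiplication by $\cos\Phi_x$ acts on $\Psi$ as the average $C_x$ of the two shifts $n_x\to n_x\pm1$. With $\hat F=\sum_x f_xC_x$,

$$
Z\langle FF'\rangle=\|\hat F\Psi\|^2,\qquad Z\langle F^2\rangle=(\hat F^*\Psi,\hat F\Psi).
$$

The inequality $2\,\mathrm{Re}(X,Y)\le\|X\|^2+\|Y\|^2$ gives

$$
Z\langle(F-F')^2\rangle\le\|\hat F^*\Psi\|^2-\|\hat F\Psi\|^2\le\sum_xf_x^2\|C_x^*\Psi\|^2 .
$$

The cross terms cancel because $C_x^*$ commutes with $C_y$ for $x\ne y$.

Fix $x$. Let $a_n$ be the partition function with the factor $w$ at $x$ replaced by $e^{in(\Phi_x-\Phi'_x)}$. Positive semidefiniteness gives $a_n\ge0$, and positivity of the weight gives $a_n\le a_0$. Since $Z=\sum_n\hat w(n)a_n$, we have $a_n\le Z/\hat w(0)$.

Applied to $\Psi$, the adjoint of either shift gives a vector of squared norm $\sum_na_n\hat w(n)^2/\hat w(n\pm1)\le C_wZ$. Hence $\|C_x^*\Psi\|^2\le C_wZ$. The same estimate with a bounded function inserted in $\Psi$ justifies the use of the adjoints. ∎

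### 3.2 Extraction of a direct coupling

We use (I1) to trade a small fraction of the couplings for explicit links acting on $\phi_q$. Splitting spins into locked copies is a familiar device; see, for example, Ref. [17].

Define $\eta$ by $(2d+1)\eta=1-\sqrt\lambda$. At each site and in each time interval $[m,m+1]$, $m\in\mathbb Z$, introduce $2d+1$ copies of the slave phases, locked to the original ones. Give each copy the fraction $\eta$ of the temporal couplings $c_\sigma$. Assign one copy to each adjacent bond, and move the fraction $\eta$ of that bond's hopping onto the two copies assigned to it. So far the measure is unchanged.

Now release the locks, except that:

- each bond copy keeps its lock on $\phi_q$ at time $m$;
- the remaining copy keeps its locks on $\phi_q$ at times $m$ and $m+1$.

A lock can be weakened further to a heat-kernel link, which is a limit of chains of XY spins. All these operations lower the correlations.

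We lower the hopping of the original phases to $\sqrt\lambda$ times its initial value. Their charging energy is now $Q/\sqrt\lambda$. Up to a rescaling of time, they form the model defining $\bar G^\lambda_q$.

Integrating out the copies produces links between the variables $\phi_{q,x}(m)$. A temporal link has Fourier coefficients $e^{-Q(q)n^2/\eta}$. A spatial link has coefficients

$$
\hat w_0(n)=\langle nq|e^{-h}|0\rangle,\qquad h=\frac2\eta Q-\eta\sum_{q'}t_{q'}\cos y_{q'} .
$$

Here $y$ is the relative phase of the two copies, and $|nq\rangle$ is a charge eigenstate. We claim that, after discarding some hopping in $h$,

$$
e^{-C_1n^2}\le\hat w_0(n)/\hat w_0(0)\le1,\qquad C_1=C_1(\eta,\Gamma). \tag{3.2}
$$

The upper bound holds because $w_0\ge0$. For the lower bound, note that every term of the Dyson series in the charge basis is nonnegative. Take $n\ge1$.

*Case (A).* Keep only the hopping $t_q$, lowered to $1/\Gamma$. Then $\hat w_0(0)\le e$. The term with $n$ hops gives

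$$
\hat w_0(n)\ge\frac{(\eta/2\Gamma)^n}{n!}\,e^{-2\Gamma n^2/\eta}.
$$

*Case (B).* Discard $J$. Every hop changes $n_a+n_b$ by one unit. If a unit vector has a component of norm $\beta$ in the sector $n_a+n_b\neq0$, its energy is therefore at least

$$
2V_3\beta^2/\eta-3\eta(t_a+t_b)\beta\ge-3\Gamma .
$$

Thus $\hat w_0(0)\le e^{3\Gamma}$.

Next divide $[0,1]$ into $n$ equal intervals. In the first half of each, place an $a$-hop, followed within time $1/(2nV_3)$ by a $b$-hop. Each pair removes one unit of charge $s$. The value of $Q$ is at most $\Gamma n^2$, except for a total time at most $1/(2V_3)$, during which it is at most $\Gamma n^2+V_3$. Hence

$$
\hat w_0(n)\ge\Big(\frac{\eta^2t_at_b}{16n^2V_3}\Big)^ne^{-(2\Gamma n^2+1)/\eta}.
$$

Since $t_at_b/V_3\ge1/\Gamma$, this proves (3.2).

Finally choose $K=C_1+1+\Gamma/\eta$. Insert heat-kernel links in series so that $\hat w(n)=e^{-Kn^2}$ on temporal links and $\hat w(n)=e^{-Kn^2}\hat w_0(n)$ on spatial links. For both kinds,

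$$
C_w\le C_2:=\sum_ne^{-2Kn^2+(K+C_1)(n+1)^2}<\infty .
$$

Let $\tilde G$ be the correlation of $\phi_q$ at integer times in the resulting model. By (I1), it has an infinite-volume limit invariant under translations and coordinate reflections of $\mathbb Z^{d+1}$. Moreover $\tilde G\le G_q$, and its equal-time block average is at least $\bar G_q^\lambda(L)$.

### 3.3 The infrared bound

The model defining $\tilde G$ is reflection positive in all $d+1$ directions.

- For a plane through sites, this follows from conditional independence of the two sides.
- For a plane between sites, the weight has the form in Lemma 4. In a spatial direction, $K_0$ is the exponential of the hopping across the plane. In the time direction, it is the transfer operator of the original phases over one unit of time.

Fix a direction $\mu$ and a real, finitely supported function $f$ on a plane orthogonal to it. Put

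$$
\gamma(r)=\sum_{x,y}f_xf_y\,\tilde G(x-y+re_\mu).
$$

The two reflections make the Hankel matrices $\gamma(r+r')$ and $\gamma(r+r'+1)$, $r,r'\ge0$, positive semidefinite. As $\gamma$ is bounded, $\gamma(r)=\int_0^1v^{|r|}\,\pi(dv)$ for a positive measure $\pi$. Lemma 4 gives

$$
\int(1-v)\,\pi(dv)=\gamma(0)-\gamma(1)\le C_2\|f\|^2 .
$$

We also have the elementary inequality

$$
(1-\cos k)\,\frac{1-v^2}{1-2v\cos k+v^2}\le2(1-v).
$$

Let $\sigma$ be the spectral measure of $\tilde G$. Since $f$ is arbitrary and $\sigma$ is reflection invariant, the last two inequalities imply

$$
(1-\cos k_\mu)\,\sigma(dk)\le2C_2\,\frac{dk}{(2\pi)^{d+1}} .
$$

Summing over $\mu$, we find that $\sigma$ consists of an atom $\tilde M$ at $k=0$ and a density bounded by $C/|k|^2$. The density is integrable, so $\tilde G\to\tilde M$ at infinity. Hence $M_q\ge\tilde M$.

Integration over the frequency leaves a density bounded by $C/|\mathbf k|$ in the spatial momentum. The Fourier transform of the normalized indicator of $B_L$ has modulus at most one and squared $L^2$ norm $(2\pi/L)^d$. Splitting the integral at $|\mathbf k|=1/L$ shows that the block average of $\tilde G$ is at most $\tilde M+CL^{1-d}$. This proves Proposition 3. ∎

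## 4. Effective field theory and the PM–FM boundary

### 4.1 Derivation of the effective action

Use the variables $\psi=\phi_s$ and $\theta=\phi_b$. Their conjugate charges are $n=n_a$ and $p=n_a+n_b$. Set $u=1$ and $V=V_3\ge1$. Then

$$
Q=n^2-2V_2np+(V_2+V)p^2 .
$$

Using $2|np|\le V^{-1/2}n^2+V^{1/2}p^2$, we get

$$
(1-2V^{-1/2})(n^2+Vp^2)\le Q\le(1+2V^{-1/2})(n^2+Vp^2).
$$

By (I3) and a rescaling of time, it suffices to prove Theorem 1 for $Q=n^2+Vp^2$. The hoppings change only by factors $1+O(V^{-1/2})$.

The free fields $\psi$ and $\theta$ are now independent. Integrating out $\theta$ gives the factor

$$
\Xi[\psi]=\mathbb E_\theta\exp\sum_e\int W_e\,d\tau,\qquad
W_e=\mathrm{Re}\big[(t_ae^{i\nabla_e\psi}+t_b)e^{i\nabla_e\theta}\big].
$$

A *cell* is a set $\{i\}\times[m,m+1)$ with $m\in\mathbb Z$. We take $T$ to be an integer.

**Lemma 5.** If $t_a^2+t_b^2\le\Gamma V$ and $V$ is large, then

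$$
\begin{aligned}
\log\Xi={}&\text{const}+\sum_e\int J'(\tau)\cos\nabla_e\psi\,d\tau\\
&+\sum_{e,m}\iint_{[m,m+1)^2}\cos\big(\nabla_e\psi(\tau)-\nabla_e\psi(\tau')\big)\,d\nu+\sum_XR_X[\psi],
\end{aligned} \tag{4.1}
$$

where

$$
J'(\tau)=\frac{t_at_b}2\int_{-T}^Te^{-2V|\tau-\tau'|}d\tau'\le\frac{t_at_b}{2V},\qquad
d\nu=\frac{t_a^2}4e^{-2V|\tau-\tau'|}d\tau\,d\tau' .
$$

The sets $X$ are connected unions of cells. The real function $R_X$ depends only on differences of $\psi$ inside $X$. Uniformly in the volume and in the cell $c$,

$$
\sum_{X\ni c}\|R_X\|_\infty e^{3|X|}\le C_\Gamma V^{-1/2}. \tag{4.2}
$$

*Proof.* Replace $W_e$ by $zW_e$ with complex $z$. Divide time into steps $\delta=\ell/V$, where $1/\delta$ is an integer and $\ell$ is bounded between a large constant and twice that constant.

Relative to independent uniform angles, the values of $\theta$ at the grid times have density $\prod(1+\varpi)$. There is one factor for each site and step, and $|\varpi|\le3e^{-\ell}$. Given these values, the Brownian bridges are independent.

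For each bond and step write $e^{z\int W_e}=1+f$. Then $|f|\le e^{|z|(t_a+t_b)\delta}-1$. Choose $\ell$ large and then $z_*=cV/(t_a+t_b)$ with $c$ small. For $|z|\le z_*$, all factors $\varpi$ and $f$ are below a prescribed constant $\epsilon$.

Expand both products. Groups of factors that share no grid point are independent. We obtain a polymer model on connected sets $Y$ of site-steps, with activities at most $(C\epsilon^{1/2})^{|Y|}$. For small $\epsilon$, the Kotecký–Preiss theorem [18] gives

$$
\log\Xi_z=\sum_YF_Y(z),\qquad\sum_{Y\ni y}\sup_{|z|\le z_*,\,\psi}|F_Y|\,e^{3|Y|}\le1 .
$$

Each $F_Y$ is analytic in $z$ and depends only on $\nabla\psi$ inside $Y$.

By Cauchy's estimate, the Taylor remainder of $F_Y$ beyond second order is at most $2z_*^{-3}\sup|F_Y|$ at $z=1$. Group these remainders according to the cells that $Y$ meets. A cell contains $1/\delta$ steps, so their contribution to (4.2) is at most $CVz_*^{-3}=O(V^{-1/2})$.

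The first cumulant vanishes. The second follows from

$$
\mathbb E\,e^{i\nabla_e\theta(\tau)-i\nabla_{e'}\theta(\tau')}=\delta_{ee'}e^{-2V|\tau-\tau'|}.
$$

Writing $x=\nabla_e\psi(\tau)$ and $x'=\nabla_e\psi(\tau')$, it contributes

$$
\frac14\sum_e\iint e^{-2V|\tau-\tau'|}\big[t_a^2\cos(x-x')+t_at_b(\cos x+\cos x')+t_b^2\big]d\tau\,d\tau' .
$$

The $t_a^2$ terms that join different unit intervals $m\ne m'$ are $O(V^{-1}e^{-2V(|m-m'|-1)})$. We include them in the $R_X$. ∎

### 4.2 The ordered side

Suppose Theorem 1(i) fails along a sequence with $V\to\infty$. By (I1) we may lower the couplings until $J_{\rm eff}=g$. Then $J\ge g/2$ or $t_at_b\ge gV$, so Proposition 3 applies with a uniform constant.

Choose $\lambda<1$ with $\lambda^2g>g_+$. Along a subsequence,

$$
\lambda J+\lambda^2\frac{t_at_b}{2V}\longrightarrow g_\lambda\ge\lambda^2g .
$$

Apply (4.1), with the hoppings multiplied by $\lambda$, in a fixed space-time box. The sum of the $R_X$ tends to zero uniformly. The measure $\nu$ has bounded mass and concentrates on $\tau=\tau'$. For every continuous path, its term therefore differs from a constant by a bounded amount that tends to zero.

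By dominated convergence, the correlations in the box converge to those of $H_{\rm rot}(g_\lambda)$. Insert this limit in (3.1), enlarge the box, and finally let $L\to\infty$. We obtain

$$
\liminf M_s\ge M_{\rm rot}(\lambda^2g)>0,
$$

a contradiction. This proves Theorem 1(i). ∎

### 4.3 The gapped side

Fix $g'<g_-$ with $J+J'(\tau)\le g'$. Work in a finite box, and put $\psi$ on a time lattice with $\Delta\tau\le1/V$ and $1/\Delta\tau$ an integer. Lemma 5 applies to the resulting step functions. All bounds below are uniform in the box and in small $\Delta\tau$.

**Domination by random locks.** We introduce auxiliary variables in the manner of Edwards and Sokal [19], using

$$
e^{\int c\,d\nu}\propto\mathbb E_{{\rm Poisson}(\nu)}\prod_{(\tau,\tau')}\big(1+c(\tau,\tau')\big),\qquad
e^{R_X}\propto1+\big(e^{R_X+\|R_X\|_\infty}-1\big).
$$

Here $c$ is the cosine in the $\nu$ term of (4.1). A configuration $\zeta$ of these variables consists of marked pairs $(\tau,\tau')$ for each $(e,m)$, and of *active* sets $X$, for which the second summand is chosen.

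Given $\psi$, the pairs are Poisson with intensity at most $2\nu$. The sets $X$ are active independently, with probabilities at most $2\|R_X\|_\infty$.

Given $\zeta$, condition further on two sets of differences:

- all increments of $\psi$ between $\tau$ and $\tau'$, at both ends of $e$, for each marked pair;
- all differences of $\psi$ inside each active $X$.

The extra factors become constants. What remains is a rotor model with phase-shifted locks. By (I2) and (I1), its correlation is at most $G_\zeta$, defined as follows. Take the rotor model with hopping $g'$, freeze $\psi$ in time on the marked intervals, and make $\psi$ constant on each active $X$.

This is a pair ferromagnet, and $G_\zeta$ increases with $\zeta$. Therefore

$$
G_s(o,o')\le\mathbb E\,G_\zeta(o,o'), \tag{4.3}
$$

where from now on $\zeta$ consists of *independent* marks, with intensity $2\nu$ and probabilities $2\|R_X\|_\infty$.

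**Choice of constants.** Let $S$ be the box of cells of radius $R$ centered on the cell of $o$. For an edge $xy$, let $\rho_{xy}=I_1(K_{xy})/I_0(K_{xy})$. Over the edges leaving $S$, the sum of $\rho_{xy}$ is at most $CR^d$, uniformly in $\Delta\tau$.

Since $H_{\rm rot}(g')$ is gapped, we can fix $R$ so that, without marks and for small $\Delta\tau$,

$$
\sum_{x\in S,\,y\notin S}\rho_{xy}\,G_S(o,x)\le\frac1{16}. \tag{4.4}
$$

Here $G_S$ is the correlation in $S$ alone.

Now freeze time intervals of total length at most $2d\epsilon_0$ in each cell of $S$. The frozen and unfrozen free paths can be coupled using the same increments. By Doob's inequality, their supremum distance is $O(\sqrt{\epsilon_0})$ in $L^2$. The weight and the observable are Lipschitz in this distance. We can therefore fix $\epsilon_0$ so that every such freezing keeps the sum (4.4) below $1/8$.

Finally fix $0<\kappa\le1/2$ with $e^{\kappa(R+2)}\le2$.

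**Defects.** A *defect* is either an active set $X$, or the two cells of a pair $(e,m)$ whose frozen length exceeds $\epsilon_0$. The mean frozen length is at most

$$
2\int(|\tau-\tau'|+\Delta\tau)\,d\nu=O(1/V).
$$

By Markov's inequality and (4.2), the defects occur independently, with probabilities $p_X$ satisfying

$$
\delta_V:=\sup_c\sum_{X\ni c}p_Xe^{3|X|}\longrightarrow0 .
$$

Let $\mathcal A$ be the union of $S$ and all defects joined to it by a chain of overlaps. Call $\zeta$ *bad* if some defect meets $S$. Then $\mathbb P(\text{bad})\le\delta_V|S|$.

Comparison with a branching process gives $\mathbb E\,e^{2|\mathcal A\setminus S|}\le e^{\delta_V|S|}$. To see this, suppose the exponential moment for the descendants of one cell, through a given generation, is at most $e$. Through the next generation it is then at most $\exp\sum_{X\ni c}p_Xe^{3|X|}\le e^{\delta_V}\le e$.

By Cauchy–Schwarz,

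$$
\mathbb E\big[1_{\rm bad}\,e^{|\mathcal A|}\big]\longrightarrow0\qquad(V\to\infty). \tag{4.5}
$$

**Iteration.** Fix $o'$ and use the supremum distance. Put

$$
N=\sup_oe^{\kappa|o-o'|}\,\mathbb E\,G_\zeta(o,o'),
$$

which is finite in a finite box. If $o'\in S$, the expression under the supremum is at most $2$. Assume now that $o'\notin S$.

If $\zeta$ is not bad, apply (I4) to $S$ together with its outgoing edges, which are dangling. The contribution to the expression under the supremum is at most $e^{\kappa(R+2)}N/8\le N/4$.

If $\zeta$ is bad and $\mathcal A=A$ does not contain $o'$, apply (I4) from the side of $o'$. Let $G^{\rm out}$ be the correlation in the graph of all edges with at least one end outside $A$. Then

$$
G_\zeta(o,o')\le\sum_{x\in\partial A}G^{\rm out}(x,o')\le\sum_{x\in A,\,y\notin A}\rho_{xy}\,G^{\rm out}(y,o'),
$$

where $\partial A$ is the inner vertex boundary. The second inequality is (I4) applied to the star of $x$. No defect crosses the boundary of $A$, so $\sum\rho_{xy}\le C|A|$.

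The function $G^{\rm out}$ is increasing, and depends only on marks whose cells are not all in $A$. The event that $\zeta$ is bad and $\mathcal A=A$ is the intersection of two events. One is determined by the marks contained in $A$. The other says that no defect meets both $A$ and its complement, and is decreasing in the remaining marks. Harris's inequality [20] therefore gives

$$
\mathbb E\big[1_{{\rm bad},\,\mathcal A=A}\,G^{\rm out}(y,o')\big]\le\mathbb P({\rm bad},\,\mathcal A=A)\;\mathbb E\,G_\zeta(y,o').
$$

If instead $o'\in A$, we use $G_\zeta\le1$. The total bad contribution is thus at most

$$
\mathbb E\big[1_{\rm bad}\,(1+C|\mathcal A|N)\,e^{\kappa(|\mathcal A|+1)}\big].
$$

By (4.5), this is at most $(1+N)/4$ for large $V$. Hence

$$
N\le\max\{2,\;N/4+(1+N)/4\},
$$

so $N\le2$. Letting $\Delta\tau\to0$ and enlarging the box in (4.3), we obtain $G_s(o,o')\le2e^{-\kappa|o-o'|}$. This proves Theorem 1(ii). ∎

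These arguments also show that $0<g_-\le g_+<\infty$. For small $g$, (4.4) holds by continuity from $g=0$, and the iteration without marks gives a gap. For large $g$, fix $L$ so that the error in (3.1) is below $1/2$, and use that the correlations in a fixed box tend to one.

## 5. The double superfluid

To prove Theorem 2(i), lock $\omega_1=\omega_2$ everywhere. Their temporal couplings add, so the common phase has charging energy $V_1V_2/u$. Then $\phi_a=\phi_b$ is a rotor with charging energy $V_*$ and hopping $t_a+t_b$. The claim follows from (I1).

For (ii) and (iii), Proposition 3(A) applies to $q=a,b$, uniformly in $J$ and in small $u$. It is enough to show that, in a fixed spatial box, the ground-state correlations converge to those of this rotor. We then apply the convergence to the hoppings multiplied by $\lambda$, with $\lambda$ close to one, and conclude as in Sec. 4.2.

### 5.1 Strong exchange

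With $\alpha=V_2/u$, we have $Q=u(n-\alpha p)^2+V_*p^2$. Let $O$ be the observable whose expectation is $\bar G_q(L)$. Up to a constant,

$$
H-\kappa O=\Big[u\sum_i(n_i-\alpha p_i)^2+JD(\psi)\Big]+V_*\sum_ip_i^2+W(\psi,\theta),
$$

where $D=\sum_e(1-\cos\nabla_e\psi)$, and $W$ contains $-\kappa O$ and the $t_a,t_b$ terms. We denote three lowest eigenvalues as follows:

- $E(J,\kappa)$ for the whole operator;
- $e(J)$ for $u\sum n_i^2+JD$;
- $E(\kappa)$ for $V_*\sum p_i^2+W(0,\theta)$.

The function $e$ is concave, nonnegative and $O(\sqrt J)$. Hence $e(J)-e(J-\mu)\to0$ for fixed $\mu$.

*Lower bound.* We have $|W(\psi,\theta)-W(0,\theta)|\le C\sqrt D\le\mu D+C'/\mu$. The bracket commutes with every $p_i$. By the diamagnetic inequality, the bracket with $J$ replaced by $J-\mu$ is at least $e(J-\mu)$. Thus

$$
E(J,\kappa)\ge e(J-\mu)+E(\kappa)-C'/\mu .
$$

*Upper bound.* Fix a site $i_0$, and let $\xi_i$ be the representative of $\psi_i-\psi_{i_0}$ in $(-\pi,\pi]$. Let $\chi$ be the ground state belonging to $e(J)$, smoothly cut off to $\max_i|\xi_i|<1$ and normalized. Since $\langle D\rangle\le e(J)/J\to0$, the state concentrates at $\xi=0$, and the localization changes its energy by $o(1)$.

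Let $\Omega$ be the ground state belonging to $E(\kappa)$. It is invariant under global rotations, so every $n_i-\alpha p_i$ annihilates $\Omega(\theta+\alpha\xi)$. The trial state $\chi(\xi)\Omega(\theta+\alpha\xi)$ therefore has energy $e(J)+E(\kappa)+o(1)$.

Together these bounds give $E(J,\kappa)-e(J)\to E(\kappa)$. The functions are concave in $\kappa$ and the limit is differentiable. Their derivatives at $\kappa=0$ therefore converge, which is the required convergence of $\langle O\rangle$. This proves Theorem 2(ii). ∎

### 5.2 Weak spin charging energy

By (I1) we may take $J=0$. Write

$$
H=H_0+\sum_i(V_1n_{a,i}^2+V_2n_{b,i}^2),\qquad H_0=V_3\sum_ip_i^2-\sum_eW_e .
$$

The last sum in $H$ is nonnegative, and tends to zero on smooth vectors as $u\to0$. The expectation of $H_0$ in the ground state of $H$ therefore tends to $\inf\operatorname{spec}H_0$.

At fixed $\psi$, the operator $H_0$ is a rotor model with complex hoppings $t_ae^{i\nabla_e\psi}+t_b$. Replacing these by their moduli cannot raise the lowest eigenvalue, by the diamagnetic inequality. That eigenvalue is strictly decreasing in each modulus, because (I1) gives $\langle\cos\nabla_e\theta\rangle>0$ on a bond with positive hopping.

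Since $t_a,t_b>0$, the minimum over $\psi$ is attained only at constant $\psi$. There $H_0$ is the rotor with hopping $t_a+t_b$, and its lowest eigenvalue is simple and isolated. The ground state of $H$ thus concentrates at constant $\psi$, in the ground state of that rotor. This proves Theorem 2(iii). ∎

### 5.3 Sequence of phases and broken symmetries

Combining the two theorems with (I1) gives the phase sequence without an explicit exchange term.

**Corollary 6.** Let $J=0$, $t_a=t$ and $t_b=rt$. Fix $r>0$, $V_3$ and $0<\epsilon<1$. For all sufficiently small $u$, the ground state is:

- PM, with $a,b,s$ gapped, if $rt^2\le2(1-\epsilon)g_-uV_3$;
- FM, with $s$ ordered and $a,b$ gapped, if $rt^2\ge2(1+\epsilon)g_+uV_3$ and $(1+r)t<g_-V_3$;
- 2SF, with $a,b,s$ ordered, if $(1+r)t\ge(1+\epsilon)g_+V_3$.

These phases break zero, one and two of the two $U(1)$ symmetries. This agrees with the numbers of Nambu–Goldstone bosons that KSI obtained from their effective potential.

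Along this line the mass difference produces no $a$-SF phase, because $s$ orders before either species can condense. If $g_-=g_+$, the two transition points satisfy

$$
\frac{t_{\rm FM}^2}{u\,t_{\rm 2SF}}\longrightarrow\frac{2(1+r)}r\qquad(u\to0),
$$

in every dimension $d\ge2$ and with no undetermined constant.

For the equal charging energies $V_\sigma=V$ of KSI, Theorem 2 gives the asymptotes $t_a+t_b=\frac32g_cV$ for the FM–2SF boundary and $t_b+J=\frac32g_cV$ for the $a$-SF–2SF boundary.

## 6. Conclusion

We have located three phase boundaries of the two-species qXY model exactly in their strong-coupling limits. In each limit, the two-species model is ordered whenever an explicit one-species model lies above its ordering threshold. It is gapped whenever that model lies below its gap threshold. The finite-size criterion (3.1) makes this possible, because it holds uniformly even when the order is generated entirely by virtual hopping.

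Each limiting boundary is a single surface provided $g_-=g_+$. This is a question about the one-species model alone, and we have not settled it. We also give no rate of convergence and do not determine the order of the transitions or the Higgs spectrum. The results concern the rotor Hamiltonian (2.1), without the $J_z$ term or a magnetic field, and not the t-J model at finite occupation number.
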